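# Supersymmetric Black Strings With Arbitrary Boundary Geometry in $D=5$ Gauged Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Magnetic black strings of gauged $D=5$, $N=2$ supergravity are studied without assuming any symmetry of the transverse surface, which has genus at least two. In the $U(1)^3$ model we prove that a string preserving one quarter of supersymmetry exists for every smooth boundary metric and all background gauge fields compatible with the twist, provided the three magnetic charges obey the strict triangle inequalities. For positive charges this condition is also necessary. Near the horizon the solutions approach a product of $AdS_3$ with a surface of constant curvature, whose radii depend only on the charges. For the universal twist the solution is unique, and it extends the Klemm–Sabra string to arbitrary boundary metrics in every model where that string exists.

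## 1 Introduction

In the AdS/CFT correspondence [1], a supersymmetric black string in $AdS_5$ describes a four-dimensional field theory which is twisted on a surface $\Sigma$ and flows to a two-dimensional conformal theory [2]. The basic example was found by Klemm and Sabra [3]. It has constant scalars, preserves one quarter of supersymmetry, and approaches $AdS_3\times H^2$ near its horizon. Particular solutions with running scalars were obtained in [2,4,5]. Benini and Bobev [6] determined the $AdS_3\times\Sigma$ vacua of the $U(1)^3$ model for general charges and constructed the flows numerically. In all these strings $\Sigma$ has constant curvature at every radius.

The twist, however, is defined for any metric on $\Sigma$. One therefore expects a black string for every boundary metric, with a horizon that has forgotten the conformal factor. Anderson, Beem, Bobev and Rastelli [7] called this holographic uniformization. They reduced several twists of M5- and D3-branes to a single elliptic equation each, and gave a degree-theoretic existence proof for half-BPS M5-branes. Bobev, Gautason and Parmentier [8] derived the equations of the minimal and $U(1)^3$ theories in five dimensions. They supported uniformization by linearized and asymptotic analyses, and left a nonperturbative proof open.

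The purpose of this paper is to give such a proof, for all positive charges that admit an $AdS_3$ horizon. The boundary data are three arbitrary smooth functions on $\Sigma$. They need not be small, and the curvature and magnetic fields on the boundary may change sign. For unequal charges the problem is a coupled system of three elliptic equations, to which the usual comparison argument does not apply. We use instead a barrier which plays one function against the sum of the other two, an estimate on the area of the region where the fields grow, and a monotonic functional of the radial coordinate.

Section 2 fixes the conventions. In section 3 supersymmetry is reduced to a boundary value problem, which is solved in section 4. The results are discussed in section 5.

## 2 $D=5$, $N=2$ Gauged Supergravity

We consider the abelian gauging of [9] in the conventions of [3], with unit gauge coupling. The scalars obey $\frac16C_{IJK}X^IX^JX^K=1$, and $X_I=\frac16C_{IJK}X^JX^K$. In a bosonic background the fermions transform as

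$$\delta\psi_\mu=\Big({\cal D}_\mu+\tfrac i8X_I(\Gamma_\mu{}^{\nu\rho}-4\delta_\mu^\nu\Gamma^\rho)F^I_{\nu\rho}+\tfrac12\Gamma_\mu X^IV_I-\tfrac{3i}2V_IA^I_\mu\Big)\epsilon ,\tag{1}$$

$$\delta\lambda_i=\Big(\tfrac38\Gamma^{\mu\nu}F^I_{\mu\nu}\partial_iX_I-\tfrac i2{\cal G}_{ij}\Gamma^\mu\partial_\mu\phi^j+\tfrac{3i}2V_I\partial_iX^I\Big)\epsilon ,\tag{2}$$

where ${\cal G}_{ij}=G_{IJ}\partial_iX^I\partial_jX^J$ and $G_{IJ}$ is the gauge kinetic matrix. Until section 4.5 we work in the $U(1)^3$ model,

$$X^1X^2X^3=1,\qquad X_I=\frac1{3X^I},\qquad G_{IJ}=\frac{\delta_{IJ}}{2(X^I)^2},\qquad V_I=\frac13 ,$$

whose solutions lift to type IIB supergravity [10]. In formulae specific to this model, sums over $I$ are written explicitly and $(I,J,K)$ is a permutation of $(1,2,3)$.

## 3 Supersymmetric String Solutions

### 3.1 Ansatz and Killing Spinors

Let $\Sigma$ be a closed oriented surface of genus $\mathfrak g\ge2$ with a metric $\hat g$ of curvature $-1$. We write $\Delta$, $*$ and $\hat\omega^{34}$ for its Laplacian, Hodge operator and spin connection. Choose charges $q^I$ with $\sum q^I=1$, and connections $\hat A^I$ with

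$$d\hat A^I=-q^I{\rm vol}_{\hat g},\qquad \sum\hat A^I=\hat\omega^{34}.$$

The unknowns are three functions $U_I(x,\tau)$ on $\Sigma\times\mathbb R$. We define

$$n_I=2q^I,\qquad \beta_I=\partial_\tau U_I,\qquad W=\sum U_I-\tau,\qquad \sigma(\beta)=\beta(1-\beta).$$

Assume $\beta_I<1$, put $P^3=\prod(1-\beta_I)$, and consider

$$\begin{aligned}ds^2&=\frac{e^{-\tau}}{4P}(-dt^2+dz^2)+\frac{P^2}4\big(d\tau^2+e^W\hat g\big),\\ X^I&=\frac{1-\beta_I}P,\qquad A^I=\hat A^I-\tfrac12*d_\Sigma U_I .\end{aligned}\tag{3}$$

We shall check that this is a quarter-supersymmetric solution whenever

$$f_I\equiv n_I+\Delta U_I=e^W\big(\sigma(\beta_I)-\partial_\tau\beta_I\big).\tag{4}$$

This local reduction is a special case of the null class of [11,12], and equations for the same configurations appear in [8].

Put $\rho=e^{-\tau}$, $h^I=(1-\beta_I)/2\rho$, $H=P/2\rho$ and $e^w=\rho^2e^W$. After a constant rescaling of $t,z$, the metric is $H^{-1}(-dt^2+dz^2)+H^2g_3$, with $g_3=d\rho^2+e^w\hat g$. Moreover $h^I=HX^I$ and $\partial_\rho w=2\sum h^I$, and (4) is equivalent to

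$$F^I=*_3\big(dh^I+2(h^I)^2d\rho\big).$$

Take a frame with $e^2=Hd\rho$ and $e^3,e^4$ along $\Sigma$. For $a,b,c\in\{2,3,4\}$ one has $F^I_{ab}=X^I\epsilon_{abc}b^I_c$, where $b^I=d\ln h^I+2X^Ie^2$. The average of these one-forms is $b=d\ln H+2Se^2$, with $S=\frac13\sum X^I$. Let

$$\epsilon=H^{-1/4}\epsilon_0,\qquad\Gamma_2\epsilon_0=-\epsilon_0,\qquad\Gamma_{34}\epsilon_0=i\epsilon_0 ,$$

with $\epsilon_0$ constant. Then $\Gamma^{ab}F^I_{ab}\epsilon=-2iX^I\Gamma^cb^I_c\epsilon$. With $\alpha=0,1$, the variations (1) and (2) become

$$\begin{aligned}\delta\lambda_i&=\tfrac i4\sum_I\partial_i\ln X^I\,\big[\Gamma^c\partial_c\ln H+2X^I(1+\Gamma_2)\big]\epsilon ,\\ \delta\psi_\alpha&=\tfrac12S\,\Gamma_\alpha(1+\Gamma_2)\epsilon ,\\ \delta\psi_a&=\Big[{\cal D}_a+\tfrac14b_a-\tfrac12\Gamma_{ac}b_c+\tfrac12S\Gamma_a-\tfrac i2\sum A^I_a\Big]\epsilon .\end{aligned}$$

The first two lines vanish, since $\sum\ln X^I=0$. In the third, the derivatives of $H$ cancel. For $a=2$ there remains $\frac12S(1+\Gamma_2)\epsilon=0$. For $a=3,4$ there remains

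$$\Big(\tfrac32S-\frac{\partial_\rho w}{4H}\Big)\Gamma_a\epsilon+\tfrac i2\Big(\hat\omega^{34}-\tfrac12*d_\Sigma w-\sum A^I\Big)_a\epsilon=0 .$$

The Maxwell equations hold because $F^I\wedge F^J=0$ and $G_{IJ}*_5F^J$ is a constant multiple of the closed form $dt\wedge dz\wedge d(\rho-1/2h^I)$. In the null class, supersymmetry and the Maxwell and Bianchi equations imply all field equations except the $++$ component of Einstein's equation [12]. That component vanishes by boost invariance in the $(t,z)$ plane.

### 3.2 Boundary and Horizon Conditions

Given $\varphi_I\in C^\infty(\Sigma)$, we require for all $j,k\ge0$ and all $\eta\in(0,1)$ that

$$\partial_\tau^j\nabla^k(U_I-\varphi_I)=O\big(e^{(1-\eta)\tau}\big),\qquad\tau\to-\infty .\tag{5}$$

Then (3) is asymptotically locally $AdS_5$. Its boundary metric is $-dt^2+dz^2+e^{\varphi_1+\varphi_2+\varphi_3}\hat g$, and its boundary gauge fields are $\hat A^I-\frac12*d\varphi_I$.

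These are the most general twisted data on $\Sigma$. Given any metric, and any three connections whose sum is its spin connection, take $\hat g$ in the given conformal class and solve a Poisson equation for each $\varphi_I$.

At the horizon we require that, for some constants $\beta_I^*$ and $W_*$,

$$\beta_I\to\beta^*_I,\qquad W\to W_*,\qquad\Delta U_I\to0,\qquad\tau\to+\infty ,\tag{6}$$

uniformly and with all derivatives. The near-horizon limit of (3) is then $AdS_3\times\Sigma$, with radii $P_*$ and $\frac12P_*e^{W_*/2}$. Equation (4) forces

$$\sum\beta_I^*=1,\qquad n_I=e^{W_*}\sigma(\beta^*_I).\tag{7}$$

Suppose all $q^I$ are positive. Then (7) gives $0<\beta^*_I<1$ and $e^{W_*}\beta^*_J\beta^*_K=m_I$, where $m_I=1-n_I$. Hence $m_I>0$, that is,

$$0<q^I<q^J+q^K.\tag{8}$$

When (8) holds, (7) has the unique solution

$$\beta^*_I=\frac{m_Jm_K}D,\qquad e^{W_*}=\frac{D^2}{m_1m_2m_3},\qquad D=m_1m_2+m_2m_3+m_3m_1.\tag{9}$$

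This is the vacuum found in [6].

## 4 Strings With General Boundary Data

We now assume (8) and solve (4)–(6). Constants may depend on $\hat g$, $q^I$ and $\varphi_I$. An overline or underline denotes the maximum or minimum over $\Sigma$ at fixed $\tau$.

Three consequences of (4) will be used. With $r=e^\tau$, $\psi_I=e^{U_I}$ and a prime for $\partial_r$, equation (4) reads

$$f_I=-r\psi_J\psi_K\psi_I''=-e^Wr^2\,\frac{\psi_I''}{\psi_I}.\tag{10}$$

The sum of the three equations is

$$2+\Delta W=e^W\Big(\sum\sigma(\beta_I)-\partial_\tau^2W\Big).\tag{11}$$

Differentiating (4) in $\tau$ gives the linear equation

$${\cal L}y\equiv\Delta y+\partial_\tau\big(e^W(\partial_\tau y+\kappa y)\big)=0,\tag{12}$$

both for $(y,\kappa)=(\beta_I,\beta_I-1)$ and for $(y,\kappa)=(\beta_I-1,\beta_I)$.

We also need two standard facts about elliptic equations.

**(K)** If ${\cal L}y=0$ and $y_+=\max(y,0)$, then ${\cal L}y_+$ is a nonnegative measure. This is Kato's inequality [13]. If the measure vanishes, $y_+$ is a smooth nonnegative solution, so by the strong maximum principle it is positive everywhere or identically zero.

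**(R)** If $|W|$ and the oscillations of the $U_I$ are bounded on a ball, then all derivatives of the $U_I$ are bounded on a smaller ball.

To see (R), note that $|\Delta U_I+e^W\partial_\tau^2U_I|\le C(1+|dU_I|^2)$. Bounded solutions of such a uniformly elliptic inequality obey a Hölder estimate [14]. Thus $e^W$ is Hölder continuous and $U_I$ has small oscillation on small balls. The inequality $\|dU\|_{L^{2p}}^2\le C\,{\rm osc}\,U\,\|U\|_{W^{2,p}}$ then absorbs the quadratic term in the $W^{2,p}$ estimate, and Schauder theory [15] gives the higher derivatives. By reflection, the same holds up to a boundary $\tau={\rm const}$ with smooth Dirichlet or constant Neumann data.

### 4.1 The Problem With a Cutoff

We first solve (4) on $\Sigma\times[-R,R]$, with

$$U_I=\varphi_I\ \text{ at }\tau=-R,\qquad\beta_I=\tfrac13\ \text{ at }\tau=R.\tag{13}$$

For $\tilde U\in C^{1,1/2}$, let $T\tilde U$ be the solution of the linear problem

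$$\Delta U_I+e^{\tilde W}\big(\partial_\tau^2U_I-(1-\tilde\beta_I)\partial_\tau U_I\big)=-n_I$$

with boundary conditions (13). The map $T$ is continuous and compact. By Schaefer's theorem [15, Theorem 11.3], it has a fixed point if the solutions of $U=\theta TU$, $0<\theta\le1$, are uniformly bounded in $C^{1,1/2}$.

Such a $U$ solves (4) and (13) with $n_I$, $\varphi_I$ and $\frac13$ multiplied by $\theta$. The function $U_I$ has no minimum in the interior, because $n_I>0$, and none at $\tau=R$. Hence $U_I\ge-\max|\varphi_I|$.

Next, $U_I-\tau/2$ has no maximum at $\tau=R$. At an interior maximum, $\Delta U_I\le0$ and $r^2\psi_I''/\psi_I\le-\frac14$, so (10) gives $e^W\le4n_I$. Together with the lower bounds on $U_J$ and $U_K$, this bounds $U_I$ from above for fixed $R$. By (R), a smooth solution of (4) and (13) exists.

### 4.2 Removing the Cutoff

We now derive estimates that are uniform for large $R$.

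**Lower bounds.** At a minimum of $W$ with $\tau>-R$ one has $\partial_\tau W=0$, which holds also at $\tau=R$ by (13). There $\sum\beta_I=1$, so $\sum\sigma(\beta_I)\le\frac23$, and (11) gives $e^W\ge3$. Since $W$ is large at $\tau=-R$, we have everywhere

$$U_I\ge\min\varphi_I,\qquad W\ge\ln3 .\tag{14}$$

**Upper bounds.** This is where the triangle inequalities enter. Choose $\gamma\in(0,\frac12)$ so small that

$$\gamma+\frac{n_K}{1-\gamma}<n_I+n_J$$

for all permutations. Let $\Lambda=n_3/[\gamma(1-\gamma)]$ and $Q=1+\Lambda r^{1-\gamma}$, and define

$$\Theta(\tau)=\max_\Sigma\ \max\big\{U_3-\ln Q,\ \ \gamma\ln(1+r)-U_1-U_2\big\}.$$

We claim that $\Theta$ is nonincreasing. Otherwise its maximum $m$ on some interval $[\tau_1,R]$ is attained at $\tau_2>\tau_1$. On that interval

$$\psi_3\le e^mQ,\qquad\psi_1\psi_2\ge e^{-m}(1+r)^\gamma ,$$

and one of the two is an equality at some point with $\tau=\tau_2$. The case $\tau_2=R$ would require $rQ'/Q\le\frac13$ or $\gamma r/(1+r)\ge\frac23$, and both are false for large $R$. So the point is interior.

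If the first inequality is saturated, then $\Delta U_3\le0$ and $\psi_3''\le e^mQ''<0$ there. By (10),

$$n_3\ge f_3\ge-r(1+r)^\gamma Q''=n_3(1+1/r)^\gamma ,$$

which is impossible.

If the second is saturated, put $p=\sqrt{\psi_1\psi_2}$. At the point, $\Delta(U_1+U_2)\ge0$ and $-2p''/p\le\gamma/(1+r)^2$. Using the identity

$$\frac{\psi_1''}{\psi_1}+\frac{\psi_2''}{\psi_2}=\frac{2p''}{p}+\tfrac12(U_1'-U_2')^2,$$

we obtain

$$n_1+n_2\le f_1+f_2\le\gamma\,r(1+r)^{\gamma-2}Q\le\gamma(1+\Lambda)=\gamma+\frac{n_3}{1-\gamma}.$$

This contradicts the choice of $\gamma$, and the claim follows.

Since $\Theta(-R)\le C$, we get $U_3\le C+(1-\gamma)\max(\tau,0)$. Furthermore, $-U_1-U_2=U_3-\tau-W$ and (14) give $\Theta(\tau)\le\overline U_3(\tau)-(1-\gamma)\tau+C$ for $\tau\ge0$. Monotonicity of $\Theta$ and permutation of the indices then yield

$$\overline U_I(\tau+s)\le\overline U_I(\tau)+(1-\gamma)s+C_0,\qquad\tau,s\ge0.\tag{15}$$

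**The boundary region.** Let $r_0=e^{-R}$ and $\eta\in(0,1)$. For a large constant $B$ independent of $R$,

$$|\psi_Ie^{-\varphi_I}-1|\le B\,(r^{1-\eta}-r_0^{1-\eta}),\qquad r_0\le r\le1 .\tag{16}$$

Indeed, this holds at both ends. At an interior maximum of $\psi_Ie^{-\varphi_I}-Br^{1-\eta}$, equations (10) and (14) give

$$n_I+\Delta\varphi_I\ge f_I\ge cB\eta(1-\eta)r^{-\eta}$$

with $c>0$, which is impossible for large $B$. An interior minimum of $\psi_Ie^{-\varphi_I}+Br^{1-\eta}$ is excluded in the same way.

**Positivity of the scalars.** By (13) and (16), $y=\beta_I-1$ is negative at both ends of the slab when $R$ is large. So $y_+$ has compact support, and the measure ${\cal L}y_+$ has total mass zero. By (K), $y_+=0$, that is, $\beta_I\le1$.

By (R), a subsequence converges as $R\to\infty$ to a smooth solution on $\Sigma\times\mathbb R$. It obeys (14), (15), $\beta_I\le1$, and (16) with $r_0=0$. The strong maximum principle for (12) improves the bound on $\beta_I$ to $\beta_I<1$.

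**Derivatives at the boundary.** It remains to prove (5). Let $v=U_I-\varphi_I$, so that

$$\Delta v+e^W\big(\partial_\tau^2v-(1-\beta_I)\partial_\tau v\big)=-n_I-\Delta\varphi_I .$$

On boxes of unit length in $\tau$ and radius $\sqrt r$ in $\Sigma$, this becomes uniformly elliptic after rescaling. Hence (R) and the Schauder estimates give $\partial_\tau^j(\sqrt r\,\nabla)^kv=O(r^{1-\eta})$.

Suppose the same estimates hold, for all $I$ and $\eta$, with $v$ replaced by its derivatives along up to $l$ vector fields on $\Sigma$. Let $v_1$ be a derivative of $v$ along $l+1$ vector fields. Then $v_1\to0$ as $r\to0$. Differentiating (4) gives

$$\Delta v_1+e^W\big(\partial_\tau^2v_1-(1-2\beta_I)\partial_\tau v_1\big)=O(r^{-\eta}),$$

and the rescaled derivatives of the right side obey the same bound. For small $r$, the operator on the left maps $r^{1-\eta}$ to a function below $-cr^{-\eta}$. The maximum principle gives $v_1=O(r^{1-\eta})$, and the Schauder estimates complete the induction.

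### 4.3 An Upper Bound on the Size of $\Sigma$

So far $W$ could be unbounded as $\tau\to\infty$. The maximum principle for (11) does not exclude this, since $\sum\sigma(\beta_I)$ has no positive lower bound. We argue instead with the running maxima

$$M_I(\tau)=\sup_{\tau'\le\tau}\overline U_I(\tau').$$

These are nondecreasing and obey (15). They are 1-Lipschitz because $\beta_I<1$.

At a point where $U_I=\underline U_I$, equation (10) gives

$$\psi_I''\le-n_Ie^{-W}\psi_I/r^2 .\tag{17}$$

Thus $\underline\psi_I$ is concave and positive on $(0,\infty)$, and hence nondecreasing. So $\underline U_I$ is also nondecreasing and 1-Lipschitz. Areas are normalized below so that $\Sigma$ has area one.

**Step 1.** *There is a constant $C_1$, and for each $L$ a constant $K$, with the following property. If $0\le s_1<s_2\le s_1+L$ and $M_I(s_2)\ge M_I(s_1)+C_1$, then on a subset of $\Sigma$ of area greater than $\frac45$,*

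$$U_I(x,s_1)\ge M_I(s_1)-K,\qquad W(x,s_2+C_1)\le K.\tag{18}$$

Let $\Sigma_0$ be the closed set of points $x$ for which some $\tau\in[s_1,s_2+C_1]$ satisfies both $U_I(x,\tau)\ge M_I(s_1)$ and $W(x,\tau)\le K_0$. The constants $C_1$ and $K_0>0$ are fixed below. Since $\beta_I<1$ and $\partial_\tau W<2$, the inequalities (18) hold on $\Sigma_0$ with $K=K_0+2(L+C_1)$.

Suppose that the complement of $\Sigma_0$ has area at least $\frac15$. Choose a smooth function $\nu$ supported in the complement, with mean one and $0\le\nu\le6$. Solve $\Delta\chi=n_I(1-\nu)$ with $\chi$ of mean zero. The Green function is integrable, so $|\chi|\le C_2$ with $C_2$ depending only on $\hat g$. On $\tau\ge s_1$ consider

$$\Phi=U_I+\chi-\ln\ell,\qquad\ell=1+e^{(1-\gamma/2)(\tau-s_2)} .$$

The value $M_I(s_2)$ is attained by $U_I$ at some $\tau\in(s_1,s_2]$, so $\sup\Phi\ge M_I(s_2)-C_2-1$. On the other hand, by the hypothesis and by (15),

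$$\begin{aligned}\Phi&\le M_I(s_2)-C_1+C_2&&\text{at }\tau=s_1,\\ \Phi&\le M_I(s_2)+C_0+C_2-\tfrac\gamma2(\tau-s_2)&&\text{for }\tau\ge s_2 .\end{aligned}$$

Take $C_1=2(C_0+2C_2+2)/\gamma$. Then $\Phi$ attains its maximum at a point $(x,\tau)$ with $s_1<\tau<s_2+C_1$. At this point

$$U_I\ge M_I(s_2)-2C_2-1\ge M_I(s_1),\qquad f_I\le n_I\nu(x),$$

and

$$-r^2\frac{\psi_I''}{\psi_I}\ge-r^2\frac{\ell''}{\ell}=\frac\gamma2\Big(1-\frac\gamma2\Big)\frac{\ell-1}\ell\ge c_L>0 ,$$

where $c_L$ depends only on $L$ and $\gamma$. By (10), $c_Le^W\le n_I\nu(x)\le6$. Hence $\nu(x)>0$, so $x\notin\Sigma_0$. But with $K_0=\ln(6/c_L)$ the same inequalities say that $x\in\Sigma_0$. This contradiction proves Step 1.

**Step 2.** *For a nonempty set ${\cal J}\subset\{1,2,3\}$, define*

$$Y_{\cal J}=\sum_{I\in\cal J}M_I+\sum_{I\notin\cal J}\underline U_I-\tau .$$

*If every $M_I$ with $I\in\cal J$ increases by at least $3C_1$ on $[a,a+L]$, where $a\ge0$, then $Y_{\cal J}\le K'(L)$ on this interval.*

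Let $s'$ be the first time at which one of these $M_I$ has increased by $C_1$, and put $s=s'+C_1$. At time $s$ none has increased by more than $2C_1$. So each still increases by at least $C_1$ on $[s,a+L]$.

Apply Step 1 on $[a,s']$ to the index that defines $s'$, and on $[s,a+L]$ to each $I\in\cal J$. This gives at most four sets of area greater than $\frac45$, which have a common point $x$. There $W(x,s)\le K$, and $U_I(x,s)\ge M_I(s)-K$ for all $I\in\cal J$. Hence $Y_{\cal J}(s)\le4K$. Since $Y_{\cal J}$ is 2-Lipschitz, Step 2 follows.

**Step 3.** *There is an $L'$ such that each function $Z_I=M_J+M_K-\tau$ decreases by at least $3C_1$ on every interval of length $L'$ in $\tau\ge0$.*

Take $I=1$ and write $Y=Y_{\{2,3\}}=Z_1+\underline U_1$. At a minimum point of $U_1$ on a slice we have $W\le Y$, so $Y>0$ by (14).

Fix $L\ge2$ with $\gamma L\ge C_0+3C_1+1$, and divide $[a,a+NL]$ into $N$ intervals of length $L$. Call an interval active if both $M_2$ and $M_3$ increase on it by at least $3C_1$. On an inactive interval $Z_1$ decreases by at least one, by (15).

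On an active interval $Z_1$ increases by at most $L$, and Step 2 gives $Y\le K'$. If this interval starts at $r=r_1$, then (17) implies

$$\underline\psi_1''\le-n_1e^{-K'}\underline\psi_1(r_1)/r^2\qquad\text{on }[r_1,e^2r_1]$$

in the sense of distributions. Integrating twice and using $\underline\psi_1'\ge0$, we find that $\underline U_1$ increases on the interval by at least $c_1=\ln(1+\frac12n_1e^{-K'})$.

Let $N_a$ be the number of active intervals, and let $\delta Z$ be the total change of $Z_1$. Counting intervals gives

$$\delta Z\le(L+1)N_a-N .$$

If $N_a\ge1$, then at the end of the last active interval

$$Z_1=Y-\underline U_1\le K'-\underline U_1(a)-c_1N_a\le K'+Z_1(a)-c_1N_a .$$

All later intervals are inactive, so also $\delta Z\le K'-c_1N_a$. Use the first bound when $N_a\le N/(2L+2)$ and the second otherwise. Then

$$\delta Z\le\max\Big\{-\frac N2,\ K'-\frac{c_1N}{2L+2}\Big\}.$$

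Taking $N$ large enough for all three indices proves Step 3, with $L'=NL$.

**Step 4.** Let $\Omega=Y_{\{1,2,3\}}$, so that $M_I=\Omega-Z_I$. On an interval of length $L'$, either $\Omega$ decreases, or by Step 3 all three $M_I$ increase by at least $3C_1$. In the second case $\Omega\le K'(L')$ there, by Step 2. Induction over consecutive intervals shows that $\Omega$ is bounded above on $\tau\ge0$.

Since $\sum(M_I-U_I)=\Omega-W$ and each term is nonnegative, we conclude that

$$\ln3\le W\le C,\qquad0\le M_I-U_I\le C,\qquad\tau\ge0.\tag{19}$$

By (R), all derivatives of the $U_I$ are bounded on $\tau\ge1$. Moreover, (15), (19) and Step 3 give, with some $c>0$,

$$cs-C\le U_I(x,\tau+s)-U_I(x,\tau)\le(1-\gamma)s+C,\qquad\tau,s\ge0.\tag{20}$$

### 4.4 The Near-Horizon Limit

Let $\tau_k\to\infty$. A subsequence of the translates by $\tau_k$ of $\beta_I$, $W$ and $f_I$ converges smoothly on compact sets. We call the result a limit. Every limit obeys (4), (11), (12) and the bounds (20) on the integrals of $\beta_I$.

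In a limit $\beta_I\le1$, and $\beta_I\not\equiv1$ by (20). Hence $\beta_I<1$ by the strong maximum principle.

To obtain positivity, take $y=\beta_I$ in the original solution. For a cutoff function $\zeta(\tau)$ supported in $\tau>1$,

$$\int\zeta\,{\cal L}y_+=-\int\partial_\tau\zeta\;e^W(\partial_\tau y_++\kappa y_+)\le C\int|\partial_\tau\zeta|\,d\tau .$$

So the nonnegative measure ${\cal L}y_+$ has finite mass on $\tau\ge2$, and therefore vanishes in every limit. The lower bound in (20) excludes $y_+\equiv0$, and (K) gives $\beta_I>0$.

Thus every limit has $0<\beta_I<1$. By compactness there is a $\delta>0$ such that the original solution obeys $\delta\le\beta_I\le1-\delta$ for all large $\tau$. For such $\tau$ the functional

$${\cal E}(\tau)=\int_\Sigma\Big[\sum_If_I\ln\frac{\beta_I}{1-\beta_I}-e^W\Big(\sum_I\beta_I-1\Big)\Big]$$

is defined and bounded. Differentiate it using $\partial_\tau f_I=\Delta\beta_I$, $\partial_\tau W=\sum\beta_I-1$ and (4). The terms linear in $\partial_\tau\beta_I$ cancel, and one finds

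$$\frac{d\cal E}{d\tau}=-\int_\Sigma\Big[\sum_I\frac{|\nabla\beta_I|^2+e^W(\partial_\tau\beta_I)^2}{\sigma(\beta_I)}+e^W\Big(\sum_I\beta_I-1\Big)^2\Big].\tag{21}$$

The right side is therefore integrable in $\tau$, and it vanishes in every limit. So in a limit the $\beta_I$ are constants with sum one, and $W$ is independent of $\tau$.

Equation (11) becomes $2+\Delta W=e^W\sum\sigma(\beta_I)$. Evaluating this at the maximum and the minimum of $W$ shows that $W$ is constant. By (4) each $f_I$ is then constant, and so equals its mean $n_I$. This is (7), whose only solution is (9). All limits therefore coincide, which proves (6).

Together with section 3.2, we have established the following result.

**Theorem 1.** *Let $\Sigma$ be a closed oriented surface of genus at least two, let $q^I>0$ with $\sum q^I=1$, and let $\varphi_1,\varphi_2,\varphi_3$ be arbitrary smooth functions on $\Sigma$. A smooth solution of (4) with $\beta_I<1$ and with the asymptotics (5) and (6) exists if and only if $q^I<q^J+q^K$ for all $I$. The fields (3) then describe a quarter-supersymmetric black string with the prescribed boundary metric and gauge fields. Its near-horizon geometry is the product $AdS_3\times\Sigma$ determined by (9), independently of the $\varphi_I$.*

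### 4.5 Equal Charges

Let $q^I=\frac13$ and $\varphi_1=\varphi_2=\varphi_3$. This is the universal twist on an arbitrary metric, and (9) gives $\beta_I^*=\frac13$ and $W_*=\ln3$. Consider any solution of (4)–(6).

The difference $v=U_1-U_2$ obeys

$$\Delta v+e^W\big(\partial_\tau^2v-(1-\beta_1-\beta_2)\partial_\tau v\big)=0 .$$

It tends to zero as $\tau\to-\infty$ and is $o(\tau)$ as $\tau\to\infty$. Let $j(\tau)$ be the increasing solution of

$$\partial_\tau^2j=\min_\Sigma(1-\beta_1-\beta_2)\,\partial_\tau j,\qquad j(-\infty)=0,\qquad\partial_\tau j(0)=1 .$$

It is a positive supersolution, and it grows exponentially because the coefficient tends to $\frac13$. The maximum principle gives $|v|\le\delta j$ for every $\delta>0$. Hence the three $U_I$ coincide.

Now $\beta_I=(1+\partial_\tau W)/3$, so (11) is a single equation for $W$, invariant under translations of $\tau$. The argument for (14) and the strong maximum principle give $W>\ln3$.

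Let $W$ and $\tilde W$ be two solutions with the same boundary data. We compare them by the sliding method [16]. Put $\tilde W_\lambda(\tau)=\tilde W(\tau+\lambda)$, and choose $\tau_1$ such that $2+\Delta W>0$ for $\tau\ge\tau_1$.

If $\tilde W_\lambda\le W$ for $\tau\le\tau_1$, then the same holds everywhere. Otherwise $\tilde W_\lambda-W$, which tends to zero at infinity, has a positive maximum with $\tau>\tau_1$. There (11) gives

$$e^{-\tilde W_\lambda}(2+\Delta\tilde W_\lambda)\ge e^{-W}(2+\Delta W)>0,\qquad\Delta\tilde W_\lambda\le\Delta W .$$

These inequalities imply $\tilde W_\lambda\le W$ at that point, a contradiction.

By (5), (6) and $W>\ln3$, we have $\tilde W_\lambda\le W$ on $\tau\le\tau_1$ for large $\lambda$. The set of $\lambda>0$ with $\tilde W_\lambda\le W$ is thus nonempty and closed. It is also open. Indeed, $\tilde W_\lambda-W\to-\lambda$ as $\tau\to-\infty$, so the strong maximum principle gives a uniform gap on $\tau\le\tau_1$. The set is therefore all of $(0,\infty)$. Letting $\lambda\to0$ and exchanging the two solutions gives $\tilde W=W$.

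Finally, take an arbitrary model of section 2 with a supersymmetric $AdS_5$ vacuum, that is, with constant scalars for which $V_I=X_I$. This is the setting of [3]. Put $A^I=X^IA$, where $A$ is the common gauge field in (3). Then (2) vanishes identically, while (1) and the Maxwell equations reduce to those checked in section 3.1. We obtain our second result.

**Theorem 2.** *For equal charges and equal $\varphi_I$, the solution of (4)–(6) is unique and has constant scalars. For every smooth metric on $\Sigma$, it gives a quarter-supersymmetric black string in every model of section 2 that has a supersymmetric $AdS_5$ vacuum. For a metric of constant curvature it is the string of [3].*

## 5 Summary and Discussion

We have proved that the Klemm–Sabra string belongs to a family of quarter-supersymmetric black strings labelled by two independent charges and three arbitrary functions on $\Sigma$. The result establishes nonperturbatively the uniformization proposed in [7,8], for all positive charges of the $U(1)^3$ model that admit an $AdS_3$ horizon. For the minimal theory it also gives the uniqueness expected in [8].

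The Brown–Henneaux central charge of every such string follows from (9):

$$c=\frac{12\pi(\mathfrak g-1)}{G_5}\,\frac{q^1q^2q^3}{D}.$$

With $N^2=\pi/2G_5$, this is the large $N$ value obtained by $c$-extremization in [6], and the numbers $1-\beta_I^*$ are the R-symmetry mixing parameters found there. Equation (21) shows how the local R-symmetry mixing $1-\beta_I(x,\tau)$ is driven to these values.

Three questions are not settled here. We have not proved uniqueness outside the universal twist. We have not treated the vacua of [6] with a vanishing or negative charge, which include those of genus zero and one; there some $\beta_I^*$ lies outside $(0,1)$, and (21) is no longer available. Lastly, the strings have been constructed in the exterior region, together with their near-horizon limit, and the differentiability of their extension through the horizon remains to be studied.
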